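\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Small images of compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that an abstract image of a compact group with fewer than $2^{\aleph_0}$ elements is abelian-by-(locally nilpotent)-by-Chernikov and locally virtually abelian. In particular no compact group maps onto a countably infinite simple group. For finitely generated profinite groups we determine these images completely.
\end{abstract}

\section{Introduction}
How complicated can a countable quotient of a compact group $G$ be? Here compact groups are Hausdorff, $G^0$ is the identity component of $G$, and an \emph{image} of $G$ is a quotient of the underlying abstract group. Countably infinite images do exist, since $\mathbb Z_p$ maps onto $\mathbb Q$. The Blaubeuren conjecture predicted that when $G$ is profinite they are never finitely generated. Nikolov \cite{Ni} proved this for nonuniversal groups. He also showed that a simple image of a Cartesian product of nonabelian finite simple groups is finite or uncountable. The conjecture was later settled in a stronger form.

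\begin{theorem}[Nikolov \& Segal, \cite{NS2}]\label{ns} Let $G$ be a compact group.

(a) Every finitely generated image of $G$ is finite.

(b) If $G/G^0$ is topologically finitely generated, then every countably infinite image of $G$ has an infinite virtually abelian quotient.
\end{theorem}

Kramer \cite{Kr} extended (a) to almost connected locally compact groups. Conner, Corson and Kent \cite{CCK} have restricted the abelian subgroups of those countable images which are residually of finite exponent. These results do not describe a general countable image. For instance they do not say whether $\mathrm{PSL}_2(\overline{\mathbb F}_p)$ or P.~Hall's universal locally finite group can be an image of a profinite group.

Call a group, or an index, \emph{small} if its cardinality is less than $2^{\aleph_0}$. Recall that a \emph{Chernikov group} is a finite extension of a direct product of finitely many Pr\"ufer groups. Our main result assumes finite generation neither of $G$ nor of the image.

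\begin{theorem}\label{main}
A small image $Q$ of a compact group has normal subgroups $D\leq L$ such that

(a) $D$ is abelian and divisible,

(b) $Q/D$ is locally finite, and only finitely many primes divide the orders of its elements,

(c) $L/D$ is locally nilpotent and $Q/L$ is a Chernikov group.
\end{theorem}

\begin{corollary}\label{local}
A small image of a compact group has a locally soluble subgroup of finite index, and all its finitely generated subgroups are virtually abelian. In particular it is amenable.
\end{corollary}

\begin{corollary}\label{simple}
A simple image of a compact group is finite or has at least $2^{\aleph_0}$ elements.
\end{corollary}

Corollary \ref{local} is immediate. For Corollary \ref{simple}, observe that a small simple image is locally nilpotent or Chernikov. In the first case it has prime order \cite[12.5.2]{Ro}, and in the second it is clearly finite.

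Theorem \ref{main} also contains Theorem \ref{ns}(a): if $Q$ is finitely generated then $Q/D$ is finite, so the divisible abelian group $D$ is finitely generated and hence trivial. This is not an independent proof, because we use the commutator theorems of \cite{NS2}, and with them the classification of finite simple groups.

\subsection{Dense normal subgroups of small index}
In the situation of Theorem \ref{ns}(b) the image is itself virtually abelian, and we can say exactly which groups occur.

\begin{theorem}\label{fg} For a small group $Q$ the following are equivalent.

(a) $Q$ is an image of a finitely generated profinite group.

(b) $Q$ is an image of a compact group $G$ with $G/G^0$ finitely generated.

(c) $Q$ has a divisible abelian normal subgroup of finite index.
\end{theorem}

This comes from a statement about dense normal subgroups.

\begin{theorem}\label{dense}
Let $N$ be a dense normal subgroup of small index in a finitely generated profinite group $G$. Then $N$ contains $G'$, and it contains a finite set of topological generators of $G$.
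\end{theorem}

\subsection{Two examples}
One might hope that small images of arbitrary compact groups are at least virtually nilpotent. They need not be.

\begin{proposition}\label{ex} Let $p\neq q$ be primes. The following countable groups are images of profinite groups:

(a) $k\rtimes\mu$, where $\mu$ is the group of $q$-power roots of unity in $\overline{\mathbb F}_p$ and $k=\mathbb F_p(\mu)$;

(b) $W=\bigoplus_{n\geq1}(C_p\wr C_p^n)$.
\end{proposition}

In both examples the subgroup $D$ of Theorem \ref{main} must be trivial. In (a) we must have $L\leq k$, so \emph{Chernikov} cannot be replaced by \emph{finite}. In (b) the exponent is finite, so $L$ has finite index and $W$ is the product of $L$ and a finite normal $p$-subgroup. As $W$ is not nilpotent, neither is $L$. So \emph{locally nilpotent} cannot be replaced by \emph{nilpotent}.
\medskip

\textbf{Proof of Proposition \ref{ex}.}
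(a) Put $A=\mathbb Z_q^{\mathbb N}$. The $\mathbb Z_q$-module $\mu$ is countable and injective, so there is a $\mathbb Z_q$-linear surjection $\chi:A\to\mu$. For a finite set $X\subset A$ the map $\chi$ is continuous on the closed subgroup $\mathbb Z_qX$. Hence it agrees on $X$ with a continuous character $\chi_X:A\to\mu$. Let $A$ act through $\chi_X$ on the finite field $k_X=\mathbb F_p(\chi_X(A))$, and put $M=\prod_Xk_X$.

Take an ultrafilter containing each of the sets $\{X' \ |\ X'\supseteq X\}$, and let $K$ be the corresponding ultraproduct of the $k_X$. Every element of $k$ lies in almost all $k_X$, so $k$ is a subfield of $K$, and $a\in A$ acts on $K$ as multiplication by $\chi(a)$. A $k$-linear surjection $K\to k$ now gives an epimorphism $M\rtimes A\to k\rtimes\mu$.

(b) Write $W=V\rtimes E$ with $E=\bigoplus_n C_p^n$ and $V=\bigoplus_n\mathbb F_p[C_p^n]$. The image of $\mathbb F_p[E]$ in $\mathrm{End}(V)$ is $\Lambda=\mathbb F_p\oplus J$, where $J$ is the direct sum of the augmentation ideals of the rings $\mathbb F_p[C_p^n]$. Each $x\in J$ satisfies $xJ^m=0$ for some $m$. So $\Lambda$ is a local perfect ring, and its flat modules are free \cite[Theorem P]{Ba}.

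Fix an abstract epimorphism from $A=C_p^{\mathbb N}$ onto $E$, and let $M=\mathbb F_p[[A]]^{\mathbb N}$. This module is free over $\mathbb F_p[B]$ for every finite $B\leq A$, hence flat over $\mathbb F_p[A]$. Therefore its quotient $M\otimes_{\mathbb F_p[A]}\Lambda$ is free over $\Lambda$. The rank is infinite because $M$ maps onto the trivial module $\mathbb F_p^{\mathbb N}$. Thus $M$ maps equivariantly onto $V$, and $M\rtimes A$ maps onto $W$. $\square$
\medskip

Theorem \ref{main} is not a classification. We do not know whether every small image of a compact group is virtually soluble, or whether $L$ itself can be chosen locally nilpotent.

Section \ref{sec2} contains the proofs of Theorems \ref{fg} and \ref{dense}, and Section \ref{sec3} that of Theorem \ref{main}.

\subsubsection*{Notation:}
For profinite groups, \emph{finitely generated} is meant topologically. A bar over a subgroup of a compact group denotes closure, while $\langle X\rangle$, $G'$ and $[H,G]$ are generated algebraically. We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $[H,y]=\{[h,y]\ |\ h\in H\}$.

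For a profinite group $G$, let $G_0$ be the intersection of the open normal subgroups with almost simple quotient ($G_0=G$ if there are none).

The largest normal $p$-subgroup of a locally finite group $H$ is $O_p(H)$, and $H$ is \emph{$p$-closed} if $O_p(H)$ contains all its $p$-elements. This property passes to subgroups and quotients. The group $H$ is locally nilpotent exactly when it is $p$-closed for every $p$.

\section{Proofs of Theorems \ref{fg} and \ref{dense}}\label{sec2}
We need the following results. Part (i) is from \cite{NS1}. Parts (ii), (iii) and (iv) are contained in Theorems 1.6, 1.7 and 1.10 of \cite{NS2}.

\begin{theorem}[Nikolov \& Segal]\label{tools}
Let $G$ be a finitely generated profinite group and $N$ an abstract normal subgroup. Let $Y=\overline{\langle y_1,\ldots,y_r\rangle}$ with all $y_i\in N$.

(i) The subgroups of finite index in $G$ are open, and $G'$ is closed.

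(ii) If $Y=G$ then $G'\leq N$.

(iii) If $G_0Y=G'Y=G$ then $[G_0,G]\leq N$.

(iv) Let $T$ be a finitely generated Cartesian product of nonabelian finite simple groups, or any Cartesian product of compact connected simple Lie groups. Then every small image of $T$ is finite.
\end{theorem}

\textbf{Proof of Theorem \ref{dense}.} As in the proof of Corollary 1.8 of \cite{NS2}, we look for elements of $N$ to which (iii) applies. Let $G$ be generated by $d$ elements.
\medskip

\textbf{Step 1:} There are $y_1,\ldots,y_r\in N$ with $G'Y=G$.

We claim that an ideal $I$ of small index in $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$ contains a positive integer. Choose injections $\iota_p:[0,1)\to\mathbb Z_p$, and for $t\in[0,1)$ put
\[ z_t=\big(\lfloor tp\rfloor+p\,\iota_p(t)\big)_p\in\widehat{\mathbb Z}. \]
If $s\neq t$ then every coordinate of $z_s-z_t$ is nonzero, and those with $p>1/|s-t|$ are units. So $z_s-z_t$ is a positive integer times a unit. One of these differences lies in $I$, which proves the claim.

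Now $A=G/G'$ is a finitely generated $\widehat{\mathbb Z}$-module. Let $B$ be the submodule generated algebraically by the image of $N$. Applying the claim to the annihilators of the generators of $A/B$, we get $B\geq nA$ for some $n>0$. So $B$ is open and dense, and $B=A$. The $d$ generators of $A$ are therefore $\widehat{\mathbb Z}$-linear combinations of the images of finitely many $y_i\in N$.
\medskip

\textbf{Step 2:} $G'\leq NG_0$.

Let $S_i$ run over the socles of the almost simple quotients $G/K_i$ with $K_i$ open. Let $T$ consist of the elements of $G$ which map into every $S_i$. Then $G/T$ is soluble and $T/G_0=\prod_iS_i$, with each $S_i$ normal in $G/G_0$ (see Section 1 of \cite{NS2}).

A given simple group $S$ is $2$-generated, so it occurs at most $|\mathrm{Aut}(S)|^d\leq|S|^{2d}$ times among the $S_i$. By appending arbitrary elements to a fixed generating pair we obtain $|S|^{2d}$ generating $(2d+2)$-tuples of $S$ which are inequivalent under $\mathrm{Aut}(S)$. Using a different tuple in each copy of $S$ shows that $T/G_0$ is generated by $2d+2$ elements.

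The dense normal subgroup $NG_0/G_0$ cannot centralize $S_i$, so it contains $S_i$. Its intersection with $T/G_0$ is thus dense and of small index in $T/G_0$. By (iv) and (i) this intersection is open in $T/G_0$, whence $T\leq NG_0$. Finally $(G/T)_0=G/T$, so (iii) applied to $G/T$ gives $G'\leq NT\leq NG_0$.
\medskip

\textbf{Step 3:} $G'\leq N$.

We have $G=G'Y=NG_0Y$. After adding $d$ elements of $N$ to the $y_i$ we may assume that $G=G_0Y$. Then $G'=Y'[G_0,G]$. Here $[G_0,G]\leq N$ by (iii), and $Y'\leq N$ by (ii) applied to $Y$.

It follows that $G=NY$, and adding $d$ more elements of $N$ makes $Y=G$. $\square$
\bigskip

Next we deal with the identity component. Note that $\mathbb Z_p/(\mathbb Z_p\cap\mathbb Q)$ is a rational vector space of dimension $2^{\aleph_0}$. Hence
\begin{equation}\label{zp}
\mathbb Z_p \textrm{ maps onto every divisible abelian group of cardinality }\leq 2^{\aleph_0}.
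\end{equation}

\begin{lemma}\label{conn}
Let $f$ be an epimorphism from a compact group $G$ onto a small group $Q$.

(a) $Q=f(A)f(K)$, where $A$ is a closed connected abelian normal subgroup of $G$ and $K$ is a profinite subgroup. If $G/G^0$ is finitely generated then $K$ can be taken finitely generated.

(b) $Q$ is an image of a profinite group.
\end{lemma}

\textbf{Proof:} (a) Let $Z$ be the centre of $G^0$ and $A=Z^0$. We use these facts from \cite[Theorems 9.24, 9.35, 9.41]{HM}: $G^0=A\,(G^0)'$; the group $G^0/Z$ is a Cartesian product of compact connected simple Lie groups; compact connected groups are divisible; and $G=G^0K$ for some profinite subgroup $K$. If $G/G^0$ is finitely generated, we may replace $K$ by a finitely generated closed subgroup with the same property. By Theorem \ref{tools}(iv) the divisible group $f(G^0)/f(Z)$ is finite, hence trivial. So $f(G^0)$ is abelian and equals $f(A)$.

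(b) The Pontryagin dual $X$ of $A$ is a torsion-free discrete $K$-module. By Maschke's theorem $X\otimes\mathbb Q$ is a direct sum of irreducible modules for finite quotients of $K$. So $X$ embeds in $\bigoplus_i\mathbb Q[K/U_i]$ for some open normal subgroups $U_i$. Dually $\prod_i\Sigma^{K/U_i}$ maps $K$-equivariantly onto $A$, where $\Sigma$ is the dual of $\mathbb Q$. By (\ref{zp}) there is an epimorphism $\mathbb Z_p\to\Sigma$. Applying it in each coordinate, we see that the profinite group $(\prod_i\mathbb Z_p^{K/U_i})\rtimes K$ maps onto $A\rtimes K$, and so onto $Q$. $\square$
\bigskip

\textbf{Proof of Theorem \ref{fg}.} Clearly (a) implies (b). Assume (b), take $f$, $A$ and a finitely generated $K$ as in Lemma \ref{conn}, and put $N=\ker f$ and $U=\overline{N\cap K}$. The profinite group $K/U$ is small, hence finite. By Theorem \ref{dense} the group $f(U)$ is abelian, and $U$ has topological generators $y_1,\ldots,y_r\in N$. By Theorem \ref{tools}(i), $f(U)$ has no proper subgroup of finite index, so it is divisible.

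The set $B=[A,y_1]\cdots[A,y_r]$ is a closed subgroup of $A$ contained in $N$. The elements $u\in U$ with $[A,u]\subseteq B$ form a closed subgroup containing the $y_i$, so $[A,U]\leq N$. Hence $f(A)f(U)$ is a divisible abelian normal subgroup of finite index in $Q$, and (c) holds.

Now let $D\vartriangleleft Q$ be divisible abelian of index $n$. The class of this extension in $H^2(Q/D,D)$ is killed by $n$, so it comes from $H^2(Q/D,D[n])$, where $D[n]$ is the $n$-torsion subgroup. Thus $D$ has a locally finite supplement in $Q$, and hence a finite supplement $F$. By (\ref{zp}) there is an epimorphism $\mathbb Z_p\to D$. It extends to an epimorphism $\mathbb Z_p\wr F\to Q$, which gives (a). $\square$

\section{Proof of Theorem \ref{main}}\label{sec3}
By Lemma \ref{conn} we have an epimorphism $f:G\to Q$ with $G$ profinite.
\medskip

\textbf{Step 1:} The subgroup $D$.

For a finitely generated closed subgroup $K$ of $G$, Theorem \ref{fg} provides a divisible abelian normal subgroup $D_K$ of finite index in $f(K)$. It contains every divisible subgroup of $f(K)$. So it is unique, and $D_K\leq D_{K_1}$ when $K\leq K_1$. The directed union $D=\bigcup_KD_K$ is therefore a divisible abelian normal subgroup of $Q$, and every $K$ has finite image in $Q/D$.

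Replace $Q$ by $Q/D$. Now $Q$ is locally finite, and by Theorem \ref{tools}(i)
\begin{equation}\label{lc}
f \textrm{ has open kernel on each finitely generated closed subgroup of } G.
\end{equation}
Consequently $f(\overline{\langle X\rangle})=\langle f(X)\rangle$ for finite $X\subset G$, the Sylow subgroups of $\overline{\langle X\rangle}$ map onto Sylow subgroups of $\langle f(X)\rangle$, and pro-$p$ subgroups of $G$ map to $p$-groups. Property (\ref{lc}) survives when $Q$ is replaced by a quotient, so \emph{everything proved below applies to the quotients of $Q$ as well}.
\medskip

\textbf{Step 2:} The set $\pi$ of primes dividing orders of elements of $Q$ is finite.

Elements $h_1,\ldots,h_m$ \emph{invariably generate} a group $H$ if $H=\langle h_1^{x_1},\ldots,h_m^{x_m}\rangle$ for all $x_1,\ldots,x_m\in H$.

\begin{theorem}[Detomi, Lucchini \& Roney-Dougal, \cite{DLR}]\label{dlr}
A finite group which is invariably generated by elements of pairwise coprime orders can be generated by three elements.
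\end{theorem}

For each $p\in\pi$ use (\ref{lc}) to choose $g_p\in G$ such that $\overline{\langle g_p\rangle}$ is pro-$p$ and $f(g_p)$ has order $p$. For an open normal subgroup $U$ of $G$, let $X_U$ be the set of triples $(x_1,x_2,x_3)$ in $G$ such that $\langle x_1,x_2,x_3\rangle U$ contains a conjugate of every $g_p$.

This set is not empty. Indeed, let $H\leq G/U$ be minimal subject to containing a conjugate $h_p$ of each $g_pU$. By minimality the finitely many nontrivial $h_p$ invariably generate $H$, so Theorem \ref{dlr} applies.

The sets $X_U$ are closed and decrease with $U$, so some triple lies in all of them. Let $K$ be the closed subgroup it generates. The compact conjugacy class of $g_p$ meets $KU$ for every $U$, so it meets $K$. Thus every $p\in\pi$ divides the order of the finite group $f(K)$.

This proves (a) and (b). It remains to show that $Q/L$ is Chernikov, where $L=\prod_{p\in\pi}O_p(Q)$.
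\medskip

\textbf{Step 3:} Sylow theory in $Q$.

\begin{lemma}\label{syl}
Let $P$ be the image of a Sylow pro-$p$ subgroup of $G$. Every countable $p$-subgroup $B$ of $Q$ lies in a conjugate of $P$.
\end{lemma}

\textbf{Proof:} Write $B$ as the union of finite groups $1=B_0\leq B_1\leq\cdots$. We construct finitely generated pro-$p$ subgroups $1=K_0\leq K_1\leq\cdots$ of $G$ with $f(K_n)=B_n$. Given $K_n$, let $K$ be the closed subgroup generated by $K_n$ and one preimage of each element of $B_{n+1}$. By (\ref{lc}), a Sylow pro-$p$ subgroup of $K$ containing $K_n$ has image $B_{n+1}$. Adjoining finitely many of its elements to $K_n$ gives $K_{n+1}$. The closure of $\bigcup K_n$ is pro-$p$, and the lemma follows from Sylow's theorem in $G$. $\square$
\medskip

This links our problem with the theory of locally finite groups having few Sylow subgroups, developed by Hartley \cite{Ha}, Asar \cite{As} and Kegel \cite{Ke}. The next definition and the tree argument in Lemma \ref{uniq} come from that theory. Lemma \ref{coprime} and Steps 4--6 also have close counterparts there, but we give direct proofs.

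\begin{definition}
A finite $p$-subgroup $A$ of a locally finite group $H$ is a \emph{$p$-uniqueness subgroup} of $H$ if any two finite $p$-subgroups of $H$ containing $A$ generate a $p$-group. We then write $S_H(A)$ for the union of these finite $p$-subgroups.
\end{definition}

We record three properties.
\medskip

(U1) $S_H(A)$ is a $p$-subgroup, and it contains every $p$-subgroup of $H$ which contains $A$.

(U2) Every finite $p$-subgroup of $H$ has a conjugate inside $S_H(A)$. If $N\vartriangleleft H$ then $S_H(A)\cap N$ is a maximal $p$-subgroup of $N$.

(U3) If $A\leq N\vartriangleleft H$ then $H/N$ is $p$-closed.
\medskip

Here (U1) is clear. If $A\leq K\leq H$ with $K$ finite, then $S_H(A)\cap K$ is the only Sylow $p$-subgroup of $K$ containing $A$. It meets each normal subgroup of $K$ in a Sylow subgroup, and (U2) follows. In (U3), every Sylow $p$-subgroup of $K/(K\cap N)$ lifts to a Sylow subgroup of $K$ containing $A$, so there is only one.

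\begin{lemma}\label{uniq} Every subgroup $H$ of $Q$ has a $p$-uniqueness subgroup.
\end{lemma}

\textbf{Proof:} Otherwise we can choose finite $p$-subgroups $B_\sigma\leq H$, indexed by the finite binary strings $\sigma$, such that $B_{\sigma0}$ and $B_{\sigma1}$ contain $B_\sigma$ and do not generate a $p$-group. The unions along the infinite branches are $2^{\aleph_0}$ countable $p$-subgroups, no two of which lie in a common $p$-subgroup. This contradicts Lemma \ref{syl}, since $P$ has at most $|Q|$ conjugates. $\square$
\medskip

We shall recognize Chernikov groups by the following result \cite[Theorem 5.8]{KW}.

\begin{theorem}[Shunkov; Kegel \& Wehrfritz]\label{skw}
A locally finite group whose abelian subgroups satisfy the minimal condition is Chernikov.
\end{theorem}

When only finitely many primes are involved, the hypothesis says that all elementary abelian subgroups are finite.

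\begin{lemma}\label{coprime}
If $R$ is a normal $p'$-subgroup and $B$ is a $p$-subgroup of $Q$, then $B/C_B(R)$ is Chernikov.
\end{lemma}

\textbf{Proof:} By Theorem \ref{skw} it suffices to assume that $E=B/C_B(R)$ is elementary abelian and to show that it is finite. For $\chi$ in the compact group $E^*=\mathrm{Hom}(E,C_p)$, let $B_\chi$ be the preimage of $\ker\chi$ in $B$. Let $A_\chi$ be a $p$-uniqueness subgroup of $RB_\chi$. After conjugating, we may assume that $A_\chi\leq B_\chi$. If $v\in C_R(A_\chi)$ and $b\in B_\chi$, then $\langle A_\chi,b\rangle$ and $\langle A_\chi,b\rangle^v$ generate a $p$-group. So $[b,v]$ is a $p$-element of $R$, and is trivial. Thus
\[ C_R(A_\chi)=C_R(B_\chi). \]
The open sets $\{\psi\in E^*\ |\ A_\chi\leq B_\psi\}$ cover $E^*$. Let $\chi_1,\ldots,\chi_m$ give a finite subcover, and let $E_0$ be the finite subgroup of $E$ generated by the images of the $A_{\chi_i}$.

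The group $R$ is a union of finite $E_0$-invariant $p'$-groups. By coprime action \cite[8.3.4]{KS} it is generated by the subgroups $C_R(E_1)$ with $E_1\leq E_0$ of index at most $p$. Each such $E_1$ is $E_0\cap\ker\psi$ for some $\psi\in E^*$, so it contains the image of some $A_{\chi_i}$. Hence $R$ is generated by the groups $C_R(B_{\chi_i})$. So $\bigcap_iB_{\chi_i}$ centralizes $R$, and $|E|\leq p^m$. $\square$
\medskip

\textbf{Step 4:} The nonabelian chief factors of $Q$ are finite.

Passing to a quotient, we consider a nonabelian minimal normal subgroup $N$ of $Q$. By the classification and Zsigmondy's theorem there are only finitely many finite simple $\pi$-groups. Let $F$ be their direct product, and fix $1\neq x\in N$.

Let $H$ be a finite nonabelian subgroup of $N$ containing $x$. By the minimality of $N$ there is a finite group $K$ with $H\leq K\leq Q$ such that $H\leq\langle h^K\rangle$ for all $1\neq h\in H$. Put $X=\langle H^K\rangle$ and let $X/Y$ be a chief factor of $K$. Then $H\cap Y=1$. So $H$ embeds in a direct power of a simple $\pi$-group, and some homomorphism $H\to F$ is nontrivial on $x$. Since $N$ is the directed union of such subgroups $H$, the compactness of $F^N$ gives a nontrivial homomorphism $N\to F$. As $N$ is perfect, it maps onto a nonabelian finite simple group $S$.

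Suppose that there are infinitely many epimorphisms $N\to S$. They have a limit point $\phi$ in $S^N$, and $\phi$ is a homomorphism. Let $p$ divide $|S|$, and let $A$ be a $p$-uniqueness subgroup of $\ker\phi$. Infinitely many epimorphisms $\psi$ agree with $\phi$ on $A$, that is, they kill $A$. For these, $\psi(\ker\phi)$ is a $p$-closed normal subgroup of $S$ by (U3), so it is trivial. But only finitely many $\psi$ can factor through the finite group $N/\ker\phi$.

So there are finitely many epimorphisms $N\to S$. The intersection of their kernels is a proper subgroup of finite index in $N$ which is normal in $Q$. It is therefore trivial, and $N$ is finite.
\medskip

\textbf{Step 5:} $Q$ has a finite series of normal subgroups whose factors are finite or locally nilpotent.

This rests on a chain condition, which is proved in Section \ref{last}.

\begin{proposition}\label{chain}
In any infinite ascending or descending sequence of normal subgroups of $Q$, some two consecutive terms have a locally nilpotent quotient.
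\end{proposition}

Let $\mathcal C$ be a maximal chain of normal subgroups of $Q$. It is closed under unions and intersections. Call a member of $\mathcal C$ \emph{good} if it is joined to $1$ by a finite series in $\mathcal C$ with finite or locally nilpotent factors. Let $M$ be the union of the good members.

Suppose that $M$ is not good. For any good $M_1$ the group $M/M_1$ then has a finite non-nilpotent subgroup, and this lies in $M_2/M_1$ for some good $M_2$. Repeating this gives an ascending sequence which contradicts Proposition \ref{chain}. So $M$ is the largest good member.

Suppose that $M\neq Q$. By Step 4 every chief factor is finite or abelian, so $M$ has no immediate successor in $\mathcal C$. Hence $M$ is the intersection of the larger members. For any such member $M_1$ the group $M_1/M$ has a finite non-nilpotent subgroup, and this embeds in $M_1/M_2$ for some $M_2\in\mathcal C$ with $M<M_2<M_1$. Repeating this gives a descending sequence which contradicts Proposition \ref{chain}. So $M=Q$.
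\medskip

\textbf{Step 6:} $Q/L$ is Chernikov.

Fix $p\in\pi$ and put $\Gamma=Q/O_p(Q)$. Apply Step 5 to $\Gamma$, and let $\Gamma_1$ be the intersection of the centralizers of the finite factors. Then $\Gamma_1$ is normal of finite index, and it has a finite series of normal subgroups with locally nilpotent factors. Its largest locally nilpotent normal subgroup $R=\prod_qO_q(\Gamma_1)$ is normal in $\Gamma$. It is a $p'$-group because $O_p(\Gamma)=1$.

Moreover $C=C_{\Gamma_1}(R)$ lies in $R$. Otherwise the series would give a nontrivial locally nilpotent subgroup $X/(C\cap R)$ of $C/(C\cap R)$ with $X\vartriangleleft\Gamma_1$. Since $C\cap R$ is central in $X$, the group $X$ would be locally nilpotent and so contained in $C\cap R$, which is absurd.

Thus every $p$-subgroup of $\Gamma_1$ acts faithfully on $R$, and is Chernikov by Lemma \ref{coprime}. As $|\Gamma:\Gamma_1|$ is finite, the image of $P$ in $\Gamma$ is Chernikov, and so is its image in $Q/L$. By Lemma \ref{syl} applied to $Q/L$, this group has no infinite elementary abelian $p$-subgroup. This holds for each of the finitely many $p\in\pi$, so $Q/L$ is Chernikov by Theorem \ref{skw}. $\square$

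\subsection{Proof of Proposition \ref{chain}}\label{last}
Suppose that there is a sequence with no locally nilpotent factor. Since $\pi$ is finite, after omitting terms we may assume that for one prime $p$ no factor is $p$-closed.

If the sequence $N_0\leq N_1\leq\cdots$ is ascending, its union $H$ has a $p$-uniqueness subgroup, which lies in some $N_m$. Then $H/N_m$ is $p$-closed by (U3), a contradiction.

Now let $N_0\geq N_1\geq\cdots$ be descending. We shall produce $2^{\aleph_0}$ elements of $Q$ by solving infinite recursive systems in $G$. Systems of this kind go back to Higman \cite{Hi}, and they are used with power maps in \cite{CCK}. Ours are built from Sylow's theorem.

Let $A$ be a $p$-uniqueness subgroup of $Q$ and put $S_n=S_Q(A)\cap N_n$. By Lemma \ref{uniq} and (U2) we can choose a $p$-uniqueness subgroup $A_n$ of $N_n$ inside $S_n$, and then $S_n=S_{N_n}(A_n)$. For $u,v\in Q$ we have
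\begin{equation}\label{same}
\langle A_n^u,A_n^v\rangle \textrm{ is a $p$-group}\quad\Longrightarrow\quad S_n^u=S_n^v.
\end{equation}
Indeed (U1) gives first $A_n^v\leq S_n^u$ and then $S_n^u\leq S_n^v$, and the situation is symmetric.

Every $p$-element of $N_{n-1}$ is conjugate in $N_{n-1}$ to an element of $S_{n-1}$, and $N_{n-1}/N_n$ is not $p$-closed. So for each $n\geq1$ there is $c_n\in N_{n-1}$ which does not normalize $S_{n-1}N_n$.

Choose finitely generated pro-$p$ subgroups $K_n$ of $G$ with $f(K_n)=A_n$, and define
\[ Z_n=\left\{(w,g)\in G\times G\ \Big|\ w\in\overline{\langle K_n,K_n^g\rangle}\ \textrm{ and }\ \overline{\langle K_n^w,K_n^g\rangle}\textrm{ is pro-}p\right\}. \]
Both conditions can be tested in the finite continuous quotients of $G$, so $Z_n$ is closed. For every $g\in G$, Sylow's theorem in $\overline{\langle K_n,K_n^g\rangle}$ gives some $w$ with $(w,g)\in Z_n$.

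Let $\mathbf t=(t_n)_{n\geq1}$ be any sequence with $t_n\in\{1,c_n\}$, and choose $u_n\in f^{-1}(t_n)$. Consider the system
\[ (w_n,\,w_{n+1}u_{n+1})\in Z_n\qquad(n=1,2,\ldots). \]
Its first $m$ conditions can be met by taking $w_{m+1}=1$ and choosing $w_m,\ldots,w_1$ in turn. By the compactness of $G^{\mathbb N}$ the whole system has a solution. Fix one, and put $z_n=f(w_n)$ and $y_n=y_n(\mathbf t)=z_nt_n$. By (\ref{lc}) and (\ref{same}),
\[ z_n\in\langle A_n,A_n^{y_{n+1}}\rangle\leq N_n\qquad\textrm{and}\qquad S_n^{z_n}=S_n^{y_{n+1}}. \]
For $m\geq n$, intersecting the last equality with $N_m$ gives $S_m^{y_n}=S_m^{y_{n+1}t_n}$. Using this for $n=1,\ldots,m$ we obtain
\begin{equation}\label{track}
S_m^{y_1}=S_m^{y_{m+1}t_m\cdots t_1}\qquad(m\geq0).
\end{equation}

Suppose that $y_1(\mathbf t)=y_1(\mathbf t')$, where $\mathbf t$ and $\mathbf t'$ first differ in place $m+1$. Then (\ref{track}) gives
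\[ S_m^{y_{m+1}(\mathbf t)}=S_m^{y_{m+1}(\mathbf t')}. \]
Modulo $N_{m+1}$, one of these two conjugating elements is $1$ and the other is $c_{m+1}$. So $c_{m+1}$ normalizes $S_mN_{m+1}$, contrary to its choice.

Hence $\mathbf t\mapsto y_1(\mathbf t)$ is injective and $|Q|\geq2^{\aleph_0}$. This contradiction proves Proposition \ref{chain}, and the proof of Theorem \ref{main} is complete. $\square$

\end{document}
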